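# Companion points and forms of fixed weight on eigenvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be a reductive group over $\mathbb Q$, compact at infinity and quasi-split at $p$. We show that every irreducible component of its eigenvariety is joined, by a finite chain of companion points, to a component containing classical points of every dominant weight and almost every nebentypus. No Galois representations are used, so exceptional groups and ramified primes are included. For the Hecke–Taylor–Wiles variety of Breuil, Hellmann and Schraen, this recovers all automorphic components of the trianguline variety from the classical points of a single weight.

**Contents.** 1. Introduction. 2. Eigenvarieties. 3. Slopes along an irreducible component. 4. Application to the trianguline variety. 5. Appendix.

## 1. Introduction

Fix a prime $p$. We use companion points to pass between the irreducible components of an eigenvariety, in order to reach classical forms of a weight chosen in advance.

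Let $\mathbb G$ be a connected reductive group over $\mathbb Q$, not a torus, such that $\mathbb G(\mathbb R)$ is compact and $\mathbb G_{\mathbb Q_p}$ is quasi-split. Let $B=TN$ be a Borel subgroup of $\mathbb G(\mathbb Q_p)$, and let $T^0$ be the maximal compact subgroup of $T$. Fix a tame level and let $\mathcal E$ be the corresponding eigenvariety [Em2]. Its points are pairs $x=(\psi,\delta)$, where $\psi$ is a system of Hecke eigenvalues away from $p$ and $\delta$ is a continuous character of $T$. We say that $x$ has *weight* $\lambda$ and *nebentypus* $\chi$ if $\delta|_{T^0}=\lambda\chi$, with $\lambda$ algebraic and $\chi$ of finite order.

Every irreducible component of $\mathcal E$ contains classical points. The usual proof produces them only in weights that are large compared with the slope, so the weight depends on the component. One would like to prescribe it, for instance to take $\lambda=0$. For definite quaternion algebras over $\mathbb Q$ this is possible by the work of Liu, Wan and Xiao on the boundary of weight space [LWX]. Johansson and Newton [JN] treat Hilbert modular forms when $p$ is totally split, with an application to the parity conjecture that goes back to Pottharst and Xiao [PX]. These results rest on sharp slope estimates for $\mathrm{GL}_2(\mathbb Q_p)$.

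We show that a weaker statement holds for every $\mathbb G$. If $x=(\psi,\delta)$ has dominant weight $\lambda$ and $\alpha$ is an absolute simple root, put
$$s_\alpha\cdot x=\bigl(\psi,\ \delta\,\alpha^{-\langle\lambda,\alpha^\vee\rangle-1}\bigr).$$
When this pair belongs to $\mathcal E$, it is a *companion point* of $x$. For irreducible components $C$ and $C'$, write $C\to C'$ if $s_\alpha\cdot x\in C'$ for some such $x\in C$ and some $\alpha$.

**Theorem 1.1** (Theorem 3.3). *For every irreducible component $C$ of $\mathcal E$ there is a finite chain $C=C_0\to\cdots\to C_r$ with the following properties, for every dominant weight $\lambda$.*

(i) *For almost all $\chi$, the component $C_r$ contains a classical point of weight $\lambda$ and nebentypus $\chi$.*

(ii) *A bounded analytic function on $C_r$ that vanishes at all classical points of weight $\lambda$ is zero.*

Here $\chi$ runs through the characters of finite order such that $\lambda\chi$ lies in the component of weight space below $C_r$. "Almost all" means with density one, in the sense of §3.2. The length of the chain is at most linear in the smallest slope on $C$.

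The proof also applies to the Hecke–Taylor–Wiles variety $X_p(\bar\rho)$ of Breuil, Hellmann and Schraen. By [BHS1, Th. 3.20], whose notation we keep, this is a union of irreducible components of
$$\mathcal X=\iota\bigl(X^\square_{\rm tri}(\bar\rho_p)\bigr)\times\mathfrak X^\square_{\bar\rho^p}\times\mathbb U^g .$$
Call a point of $\mathcal X$ *$\lambda$-generic* if it has weight $\lambda$, the $n$ components of its nebentypus are pairwise distinct at each place above $p$, and its image in $\mathfrak X^\square_{\bar\rho^p}$ is a smooth point.

**Theorem 1.2** (§4). *Fix a dominant weight $\lambda$. Then $X_p(\bar\rho)$ is the smallest union $Y$ of irreducible components of $\mathcal X$ such that:*

(a) *$Y$ contains the classical $\lambda$-generic points of $X_p(\bar\rho)$;*

(b) *if $x\in\mathcal X$ is $\lambda$-generic and $s_\alpha\cdot x\in Y$ for a simple root $\alpha$, then $x\in Y$.*

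These results fall short of the central questions of [BHS1], and they are more modest than its main theorem. We do not prove its Conjecture 3.22, and we do not classify the components of the trianguline variety. Nor do we show that one can take $r=0$ in Theorem 1.1, as [LWX] and [JN] do in their cases. What is gained is generality in the group and in the prime.

The proof is a descent on the smallest slope of a component. We show that this slope is approached by points of any fixed weight, as the nebentypus becomes highly ramified. If such a point is not classical, it has a companion whose slope is smaller by a fixed amount.

Several ingredients are borrowed. The alternative between classical points and companions is due to Coleman [Col] for modular forms; see [Em1, §4.4] and [Br] for other groups. The behaviour of power series at roots of unity was studied by Monsky [Mo]. Moving between components through points with the same Hecke eigenvalues is the strategy of Newton and Thorne [NT], who use changes of refinement where we use companion points.

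Section 2 fixes the setting and constructs companion points. Section 3 contains the descent. Theorem 1.2 is proved in Section 4, and two lemmas on power series are proved in the appendix.

*Notation.* The valuation $v$ on $\overline{\mathbb Q}_p$ satisfies $v(p)=1$. We fix a sufficiently large finite extension $L$ of $\mathbb Q_p$, with ring of integers $\mathcal O_L$, uniformizer $\varpi$ and residue field $k_L$. Irreducible components are those of [Con], with their reduced structure. References to [BHS1] follow the numbering of the arXiv version of November 2014.

## 2. Eigenvarieties

### 2.1. The setting

Let $G$ be the group of $\mathbb Q_p$-points of a quasi-split connected reductive group, not a torus, and let $B=TN$ be a Borel subgroup. We assume that the group splits over $L$. Roots and weights are those of the split group over $L$, and $\mathfrak g,\mathfrak t,\mathfrak n$ denote the Lie algebras tensored with $L$.

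Fix $q\ge0$ and put
$$\widetilde G=G\times\mathbb Z_p^q,\qquad \widetilde T=T\times\mathbb Z_p^q,\qquad \widetilde T^0=T^0\times\mathbb Z_p^q.$$
As in [BHS1, §5.2], let $\Pi$ be an admissible unitary Banach representation of $\widetilde G$ whose restriction to some compact open subgroup $H$ is isomorphic to $\mathcal C(H,L)^m$ for some $m$. Let $\mathbb T$ be a commutative $\mathcal O_L$-algebra of $\widetilde G$-equivariant endomorphisms of the unit ball of $\Pi$. There are two main examples.

- For Theorem 1.1, $q=0$, $\Pi$ is the space of continuous functions on $\mathbb G(\mathbb Q)\backslash\mathbb G(\mathbb A^\infty)/U^p$, and $\mathbb T$ is the spherical Hecke algebra.
- For Theorem 1.2, $\Pi=\Pi_\infty$, $\mathbb T=R_\infty$ and $\mathcal O_L[[\mathbb Z_p^q]]=S_\infty$.

Choose a compact open subgroup $N_0\subset N$ normalized by $T^0$. The monoid $\widetilde T^+$ of elements $t$ with $tN_0t^{-1}\subset N_0$ acts on $\Pi^{N_0}$ by
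$$U_tw=\sum_{n\in N_0/tN_0t^{-1}}ntw .$$
This differs from Emerton's normalization by the modulus character of $B$, which affects neither weights nor companion points. Fix $z\in T\cap\widetilde T^+$ such that
$$\varepsilon:=\min_{\alpha\ \mathrm{simple}}v(\alpha(z))>0 .$$

Let $\mathcal W$ be the rigid space of continuous characters of $\widetilde T^0$. We use the following standard facts. They are [BHS1, Prop. 3.7, Lem. 3.9, Prop. 3.10, Cor. 3.11], whose proofs use only [BHS1, Prop. 5.3], and the latter is stated in the present generality. See also [Em1, §4.2] and [Em2, §2.3].

**Proposition 2.1.** *There is a reduced rigid space $\mathcal E$ with the following properties.*

(i) *Its points are the pairs $x=(\psi,\delta)$ for which some non-zero $w\in(\Pi^{\rm an})^{N_0}\otimes_Lk(x)$ satisfies $hw=\psi(h)w$ for $h\in\mathbb T$ and $U_tw=\delta(t)w$ for $t\in\widetilde T^+$.*

(ii) *It is equidimensional of dimension $\dim\mathcal W$.*

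(iii) *Put $\omega(x)=\delta|_{\widetilde T^0}$ and $a(x)=\delta(z)$. Then $(\omega,1/a):\mathcal E\to\mathcal W\times\mathbb A^1$ is finite.*

We call $v(a(x))$ the *slope* of $x$. It is non-negative, because $U_z$ has norm at most $1$. For an irreducible component $C$ we put
$$s(C)=\inf_{x\in C}v(a(x))\ \ge 0 .$$

**Definition 2.2.** A point $x$ has *weight* $\lambda$ and *nebentypus* $\chi$ if $\omega(x)=\lambda\chi$, where $\lambda$ is an algebraic character of $T$ and $\chi$ is a character of finite order of $\widetilde T^0$. It is *classical* if the vector $w$ in Proposition 2.1(i) can be chosen locally algebraic for $G$.

In the first example, locally algebraic vectors are classical automorphic forms [Em2, Prop. 3.2.4]. In Section 4, as in the introduction, weight and nebentypus refer only to the restriction of $\delta$ to $T^0$.

### 2.2. Companion points

The following lemma is well known. We include its short proof.

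**Lemma 2.3.** *Let $x\in\mathcal E$ have dominant weight $\lambda$. If $x$ is not classical, there is a simple root $\alpha$ such that $s_\alpha\cdot x\in\mathcal E$. Moreover $v(a(s_\alpha\cdot x))\le v(a(x))-\varepsilon$.*

*Proof.* Extend scalars to $k(x)$ and let $w$ be as in Proposition 2.1(i). Let $E\subset\Pi^{\rm an}$ be the space of vectors killed by $\mathfrak n$ on which $\mathfrak t$ acts through $\lambda$. It is stable under $B$ and contains $w$.

Write the Verma module of highest weight $\lambda$ as $M(\lambda)=U(\mathfrak g)/I$. The left ideal $I$ is stable under the adjoint action of $B$, so $B$ acts algebraically on $M(\lambda)$. The map
$$M(\lambda)\otimes E\longrightarrow\Pi^{\rm an},\qquad u\otimes e\longmapsto ue,$$
is $B$-equivariant.

Let $\alpha$ be simple, let $f_\alpha$ be a basis of $\mathfrak g_{-\alpha}$, and put $k_\alpha=\langle\lambda,\alpha^\vee\rangle+1$. The image of $f_\alpha^{k_\alpha}$ in $M(\lambda)$ is killed by $\mathfrak n$. On $M(\lambda)$, left multiplication by $\mathfrak n$ agrees with the adjoint action, so this image is fixed by $N$. The torus acts on it through $\alpha^{-k_\alpha}$. Hence the map $\theta_\alpha:E\to\Pi^{\rm an}$, $e\mapsto f_\alpha^{k_\alpha}e$, satisfies
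$$n\theta_\alpha=\theta_\alpha n\quad(n\in N),\qquad t\theta_\alpha=\alpha(t)^{-k_\alpha}\theta_\alpha t\quad(t\in\widetilde T).$$
It also commutes with $\mathbb T$. Thus $\theta_\alpha w$ is fixed by $N_0$, and
$$U_t\theta_\alpha w=\delta(t)\alpha(t)^{-k_\alpha}\theta_\alpha w.$$
If $\theta_\alpha w\ne0$, then $s_\alpha\cdot x\in\mathcal E$, and its slope is $v(a(x))-k_\alpha v(\alpha(z))\le v(a(x))-\varepsilon$.

Suppose that $\theta_\alpha w=0$ for every simple $\alpha$. The quotient of $M(\lambda)$ by the submodule generated by the $f_\alpha^{k_\alpha}$ is the algebraic representation $L(\lambda)$. So $w$ lies in the image of a $\mathfrak g$-linear map $L(\lambda)\to\Pi^{\rm an}$. Such a map is a locally analytic vector of $L(\lambda)^\vee\otimes\Pi$ killed by $\mathfrak g$, hence it is fixed by an open subgroup of $G$. Therefore $w$ is locally algebraic. ∎

## 3. Slopes along an irreducible component

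Write $\widetilde T^0=\Delta\times\mathbb Z_p^d$ with $\Delta$ finite, and assume that $L$ contains the values of the characters of $\Delta$. The connected components of $\mathcal W$ are then indexed by these characters. Each is an open unit polydisc with coordinates $t_i=\kappa(e_i)-1$, where $\kappa$ is the universal character and $(e_i)$ is the standard basis of $\mathbb Z_p^d$.

Let $C$ be an irreducible component of $\mathcal E$, and let $\mathcal W_C$ be the connected component of $\mathcal W$ containing $\omega(C)$.

### 3.1. The Fredholm series of a bounded function

**Proposition 3.1.** *Let $g$ be a non-zero analytic function on $C$ with $|g|\le|p|$, and put $u=ga$. There exist $c_n\in\mathcal O_L[[t_1,\dots,t_d]]$, for $n\ge1$, such that for every $\xi\in\mathcal W_C$*
$$\inf_{x\in C,\ \omega(x)=\xi}v(u(x))=\inf_{n\ge1}\frac{v(c_n(\xi))}{n}.\tag{3.1}$$

*Proof.* Let $C^\circ$ be the open subspace of $C$ where $g\ne0$. We first show that
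$$\varphi=(\omega,1/u):C^\circ\longrightarrow\mathcal W_C\times\mathbb A^1$$
is finite.

Let $W\subset\mathcal W_C$ be an affinoid open, and let $j\ge0$. Put $Y=p^j/a$. By Proposition 2.1(iii), the subspace of $C\cap\omega^{-1}(W)$ where $|Y|\le1$ is an affinoid $\operatorname{Sp}A$, and $A$ is finite over $\mathcal O(W)\langle Y\rangle$. The preimage under $\varphi$ of the product of $W$ with the closed disc of radius $|p|^{-j}$ is the subspace of $\operatorname{Sp}A$ where $|Y|\le|g|$. Since $Y$ is a unit of $A$, this is a rational subdomain, with algebra
$$A'=A\langle X\rangle/(gX-Y),\qquad X=p^j/u .$$

The algebra $A'$ is finite over $\mathcal O(W)\langle X,Y\rangle$. A homomorphism of affinoid algebras is finite if and only if its reduction is finite [BGR, §6.3.5, Th. 1]. We have $|Y|\le|p|$ on $\operatorname{Sp}A'$, so $Y$ vanishes in the reduction of $A'$. Hence $A'$ is finite over $\mathcal O(W)\langle X\rangle$, and $\varphi$ is finite.

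The image of $\varphi$ is therefore a closed analytic subset of $\mathcal W_C\times\mathbb A^1$. It has pure codimension one by Proposition 2.1(ii), and it does not meet $\mathcal W_C\times\{0\}$. By Lemma 5.1 it is the zero locus of a series $P=1+\sum_{n\ge1}c_nX^n$ converging on $\mathcal W_C\times\mathbb A^1$.

For each $\xi$, the inverses of the zeros of $P(\xi,\cdot)$ are the non-zero values of $u$ above $\xi$. The first slope of the Newton polygon of $P(\xi,\cdot)$ gives (3.1), both sides being $+\infty$ if there is no zero. The left side of (3.1) is non-negative, so each $c_n$ is bounded by $1$ on the open polydisc. This means that $c_n\in\mathcal O_L[[t_1,\dots,t_d]]$. ∎

### 3.2. Points of fixed weight

Let $\lambda$ be an algebraic character of $T$. Let $\Xi_m$ be the set of characters $\chi$ of $\widetilde T^0$ that are trivial on $p^m\mathbb Z_p^d$ and satisfy $\lambda\chi\in\mathcal W_C$. It has $p^{md}$ elements. We say that a property holds for *almost all* $\chi$ if the proportion of $\Xi_m$ for which it holds tends to $1$ as $m\to\infty$.

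**Proposition 3.2.** *Let $f$ be a non-zero bounded analytic function on $C$, and let $b>s(C)$. For almost all $\chi$, there is a point $x\in C$ of weight $\lambda$ and nebentypus $\chi$ such that $f(x)\ne0$ and $v(a(x))<b$.*

*Proof.* After scaling, we may assume $|f|\le|p|$. The points of slope less than $b$ form a non-empty admissible open subset of $C$. Since $C$ is irreducible and reduced, $f$ does not vanish identically there [Con, Lem. 2.2.3]. Choose $x_0$ in this subset with $f(x_0)\ne0$. For $k$ large enough, the function $u=fa^k$ satisfies $v(u(x_0))<kb$.

Apply Proposition 3.1 with $g=fa^{k-1}$. Taking $\xi=\omega(x_0)$ in (3.1), we find $n$ with $v(c_n(\omega(x_0)))<nkb$. The function $\kappa\mapsto c_n(\lambda\kappa)$ is bounded by $1$ on the component $\lambda^{-1}\mathcal W_C$ of $\mathcal W$, and it takes a value of valuation less than $nkb$. By Lemma 5.2,
$$v(c_n(\lambda\chi))<nkb\quad\text{for almost all }\chi.$$

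For such a $\chi$, (3.1) gives a point $x\in C$ above $\lambda\chi$ with
$$v(f(x))+k\,v(a(x))<kb .$$
In particular $f(x)\ne0$. Since $v(f(x))\ge0$, we also have $v(a(x))<b$. ∎

### 3.3. Descent

Let $\Sigma$ be a non-empty set of dominant weights. For each irreducible component $C$, choose a non-zero bounded analytic function $f_C$ on $C$; it describes a locus to be avoided. Write $C\Rightarrow C'$ if there are a point $x\in C$ and a simple root $\alpha$ such that $x$ has weight in $\Sigma$, $f_C(x)\ne0$, and $s_\alpha\cdot x\in C'$.

**Theorem 3.3.** *For every irreducible component $C$ of $\mathcal E$ there is a chain*
$$C=C_0\Rightarrow\cdots\Rightarrow C_r,\qquad r\le 2s(C)/\varepsilon,$$
*with the following property. For every $\lambda\in\Sigma$, every non-zero bounded analytic function $f$ on $C_r$, and almost all $\chi$, there is a classical point $x\in C_r$ of weight $\lambda$ and nebentypus $\chi$ with $f(x)\ne0$.*

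*Proof.* Start from $C_0=C$. As long as it is possible, choose $C_{i+1}$ such that
$$C_i\Rightarrow C_{i+1}\quad\text{and}\quad s(C_{i+1})<s(C_i)-\varepsilon/2.$$
Since $s\ge0$, this process stops at a component $C_r$ with $r\le2s(C)/\varepsilon$.

Fix $\lambda$ and $f$. The product $ff_{C_r}$ is non-zero, because $C_r$ is irreducible and reduced. By Proposition 3.2, for almost all $\chi$ there is $x\in C_r$ of weight $\lambda$ and nebentypus $\chi$ such that
$$f(x)f_{C_r}(x)\ne0,\qquad v(a(x))<s(C_r)+\varepsilon/2 .$$

Suppose that $x$ is not classical. Lemma 2.3 then gives a point $s_\alpha\cdot x\in\mathcal E$ of slope less than $s(C_r)-\varepsilon/2$. Any component $C'$ through this point satisfies $C_r\Rightarrow C'$ and $s(C')<s(C_r)-\varepsilon/2$. This contradicts the fact that the process stopped at $C_r$. ∎

Theorem 1.1 is the case where $\Sigma$ is the set of all dominant weights and $f_C=1$ for all $C$. Taking instead $\Sigma=\{\lambda\}$, one reaches classical points of weight $\lambda$ using only companions of points of that same weight.

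## 4. Application to the trianguline variety

We now adopt the hypotheses and notation of [BHS1, §3.2]. The space $\mathcal E$ attached to $\Pi_\infty$ is $X_p(\bar\rho)$, up to the twist by the modulus character. We use two published results.

**(A)** [BHS2, §5.2] If $x=(y,\delta)$ has dominant weight, $\alpha$ is simple and $s_\alpha\cdot x\in X_p(\bar\rho)$, then $x\in X_p(\bar\rho)$. This is a special case of the theorem on strongly linked characters proved there.

**(B)** [BHS3, §3.7] Let $(r,\delta_1,\dots,\delta_n)\in X^\square_{\rm tri}(\bar r)$. Assume that the $\delta_i$ are locally algebraic, with pairwise distinct weights at each embedding. Assume also that, for $i\ne j$, neither $\delta_i\delta_j^{-1}$ nor its product with the cyclotomic character is algebraic. Then $X^\square_{\rm tri}(\bar r)$ is normal at this point.

Fix a dominant weight $\lambda$.

**Lemma 4.1.** *A $\lambda$-generic point lies on a unique irreducible component of $\mathcal X$.*

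*Proof.* Let $(y,\delta)$ be such a point. Let $(\delta_1,\dots,\delta_n)$ be the component of $\iota^{-1}(\delta)$ at a place above $p$, with local field $K$. At an embedding $\tau$ its weights are the integers $\lambda_{\tau,i}-(i-1)$, which are pairwise distinct.

For $i\ne j$, the restriction of $\delta_i\delta_j^{-1}$ to $\mathcal O_K^\times$ is an algebraic character times a non-trivial character of finite order, so it is not algebraic. The cyclotomic character is algebraic on $\mathcal O_K^\times$. Hence (B) applies at every place above $p$.

The other two factors of $\mathcal X$ are smooth at the given point. A product of normal spaces in characteristic zero is normal, so $\mathcal X$ is normal at this point, which therefore lies on a single component. ∎

**Lemma 4.2.** *There is a bounded analytic function $f$ on $X_p(\bar\rho)$, non-zero on every irreducible component, such that every point $x$ of weight $\lambda$ with $f(x)\ne0$ is $\lambda$-generic.*

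*Proof.* Write $\mathfrak X^\square_{\bar\rho^p}=\operatorname{Spf}(R^p)^{\rm rig}$. The ring $R^p$ is reduced, excellent and $p$-torsion free. So there is a non-zero-divisor $f_1\in R^p$ that vanishes on the singular locus of $\operatorname{Spec}R^p[1/p]$. Every component of $\mathcal X$ dominates a component of $\mathfrak X^\square_{\bar\rho^p}$, so $f_1$ is non-zero on it.

Let $\beta^\vee$ run through the positive coroots of the factors $\mathrm{GL}_n(F_{\tilde v})$ of $G_p$, and put
$$f_2(y,\delta)=\prod_{\beta^\vee}\Bigl((\delta\lambda^{-1})\bigl(\beta^\vee(1+p)\bigr)-1\Bigr).$$
This is the pullback of a bounded function on $\mathcal W$. That function is non-zero on each component of $\mathcal W$, because $\beta^\vee(1+p)$ has infinite order. The image in $\mathcal W$ of a component of $X_p(\bar\rho)$ is Zariski open [BHS1, Cor. 3.12], so $f_2$ is non-zero on every component.

At a point of weight $\lambda$, the condition $f_2\ne0$ forces the components of the nebentypus to be pairwise distinct. We take $f=f_1f_2$. ∎

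*Proof of Theorem 1.2.* The space $X_p(\bar\rho)$ is a union of components of $\mathcal X$. It satisfies (a) trivially, and it satisfies (b) by (A).

Conversely, let $Y$ satisfy (a) and (b), and let $C$ be a component of $X_p(\bar\rho)$. Apply Theorem 3.3 with $\Sigma=\{\lambda\}$, taking on each component the restriction of the function $f$ of Lemma 4.2. We obtain a chain $C=C_0\Rightarrow\cdots\Rightarrow C_r$.

The component $C_r$ contains a classical $\lambda$-generic point. This point lies in $Y$ by (a), so $C_r\subset Y$ by Lemma 4.1.

Suppose that $C_{i+1}\subset Y$. There are a $\lambda$-generic point $x\in C_i$ and a simple root $\alpha$ with $s_\alpha\cdot x\in C_{i+1}$. Then $x\in Y$ by (b), so $C_i\subset Y$ by Lemma 4.1. By descending induction, $C\subset Y$. ∎

## 5. Appendix

### 5.1. Equations of hypersurfaces

**Lemma 5.1.** *Let $D$ be an open unit polydisc over $L$. Let $Z\subset D\times\mathbb A^1$ be a closed analytic subset of pure codimension one that does not meet $D\times\{0\}$. Then the ideal of $Z$ is generated by a unique analytic function $P$ with $P(\cdot,0)=1$.*

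*Proof.* An analytic function on $\mathbb A^1$ without zeros is constant, which gives uniqueness. By uniqueness and Galois descent, it suffices to construct $P$ over each closed polydisc $W\subset D$, after a finite extension of $L$ over which $\mathcal O(W)$ is a Tate algebra.

Let $W_j$ be the product of $W$ with the closed disc of radius $|p|^{-j}$. The Tate algebra $\mathcal O(W_j)$ is factorial, so the ideal of $Z\cap W_j$ has a generator $P_j$. The function $P_j(\cdot,0)$ has no zero on $W$, so we may assume that it equals $1$.

On $W_j$, the quotient $P_{j+1}/P_j$ is a unit equal to $1$ at $X=0$. It therefore has the form $1+\sum_{n\ge1}b_nX^n$ with $\|b_n\|\le|p|^{jn}$. For $i<j$, it differs from $1$ by at most $|p|^{j-i}$ on $W_i$. Hence the $P_j$ converge on every $W_i$, and their limit generates the ideal of $Z$. ∎

### 5.2. Power series at roots of unity

More precise versions of the following lemma can be found in [Mo].

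**Lemma 5.2.** *Let $c\in\mathcal O_L[[t_1,\dots,t_d]]$ and $b\in\mathbb R$. Suppose that $c$ takes a value of valuation less than $b$ on the open unit polydisc. Then the proportion of $(\zeta_1,\dots,\zeta_d)\in\mu_{p^m}^d$ such that $v(c(\zeta_1-1,\dots,\zeta_d-1))<b$ tends to $1$ as $m\to\infty$.*

*Proof.* Divide $c$ by the largest possible power of $\varpi$, and shift $b$ accordingly. Then the reduction $\bar c\in k_L[[t_1,\dots,t_d]]$ is non-zero, and $b>0$. For $y\in\mathbb Z_p^d$ put
$$c_y(t)=c\bigl((1+t)^{y_1}-1,\dots,(1+t)^{y_d}-1\bigr).$$

We claim that $\bar c_y\ne0$ for almost every $y$, with respect to Haar measure. We argue by induction on $d$, the case $d=0$ being clear. Expand $\bar c$ in powers of $t_1$, and apply the induction hypothesis to a non-zero coefficient. For almost every $(y_2,\dots,y_d)$, substituting the last $d-1$ variables then gives a non-zero element of $k_L[[t]][[t_1]]$. By Weierstrass preparation, this element has finitely many zeros in $tk_L[[t]]$. The map $y_1\mapsto(1+t)^{y_1}-1$ is injective, so the claim follows from Fubini's theorem.

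Let $e(y)$ be the $t$-adic order of $\bar c_y$. For each $e$, the set $\Omega_e=\{y:e(y)\le e\}$ is open and closed in $\mathbb Z_p^d$. By the claim, its measure tends to $1$ as $e\to\infty$.

Fix $e$, and let $\zeta$ be a primitive $p^m$-th root of unity. For $m$ large, $\Omega_e$ is a union of cosets of $p^m\mathbb Z_p^d$, and $e\,v(\zeta-1)<\min(b,v(\varpi))$. For $y\in\Omega_e$ we then have
$$v(c_y(\zeta-1))=e(y)\,v(\zeta-1)<b .$$
Finally, $y\mapsto(\zeta^{y_1},\dots,\zeta^{y_d})$ identifies $(\mathbb Z/p^m\mathbb Z)^d$ with $\mu_{p^m}^d$. So for $m$ large the proportion in the statement is at least the measure of $\Omega_e$. Letting $e\to\infty$ completes the proof. ∎
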